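\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\overline{Z}}
\newcommand{\lowE}{\underline{\mathscr{E}}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\ind}{\mathbf{1}}

\title{\bf A Short Proof of the Robust Optimal Stopping Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
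Bayraktar and Yao solved the zero-sum game between a stopper and an opponent who selects a
probability from a non-dominated set. They showed that the upper Snell envelope is a
supermartingale under the worst-case expectation and a martingale until it first touches the
reward, so that the game has a value and the first contact time is optimal. We give a short proof
of their theorem. It rests on one inequality: the envelope is at most the expected maximum of its
value at a later date and the best reward available in between. Optional sampling in discrete
time extracts from this both the supermartingale and the submartingale part of the theorem. The
proof needs no measurable selection, no dense family of stopping times, no auxiliary value process
and no result from optimal stopping theory. It also shows that two of the original hypotheses can
be dropped.

\smallskip
{\bf Keywords:} robust optimal stopping, controller-stopper game, Snell envelope, nonlinear
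expectation, weak stability under pasting, dynamic programming.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a self-contained proof of the main theorem of Bayraktar and Yao \cite[Theorem 5.1]{BY} on
optimal stopping against a set $\cP$ of possibly singular laws on the space of continuous paths.
One player picks a stopping time $\tau\in\cT$, the other picks $\PP\in\cP$, and the first receives
$\EE_\PP[Y_\tau]$ from the second. The theorem asserts that
\begin{equation}\label{eq:value}
 \sup_{\tau\in\cT}\,\inf_{\PP\in\cP}\EE_\PP[Y_\tau]
 =\inf_{\PP\in\cP}\EE_\PP[Y_{\tau^*}]
 =\inf_{\PP\in\cP}\,\sup_{\tau\in\cT}\EE_\PP[Y_\tau].
\end{equation}
In this formula $\tau^*$ is the first contact time of the reward $Y$ and the upper Snell envelope
$\Z$, the dynamic version of the right-hand side. The theorem also says that, under the worst-case
expectation, $\Z$ is a supermartingale on $[0,T]$ and a martingale on $[0,\tau^*]$.

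The proof in \cite{BY} is long at two places. The supermartingale property comes from the half of
the dynamic programming principle in which nearly optimal stopping times of uncountably many
conditional problems must be combined. This is done with a countable dense family of stopping
times and the classical Snell envelope. The submartingale property up to $\tau^*$ is obtained by
pasting probabilities backwards along a grid, solving the stopping problem under the pasted law,
and passing to five successive limits.

We replace both arguments by a single one. Fix $\PP\in\cP$ and let the stopper foresee the path on
an interval $[r,s]$. One pasting at time $s$ gives
\begin{equation}\label{eq:intro}
 \Z_r\le \EE_\PP\Big[\Z_s\vee\sup_{u\in[r,s]}Y_u\,\Big|\,\cF_r\Big]
\end{equation}
(Proposition \ref{prop:one}). Along a time grid, $\Z$ is therefore a $\PP$-submartingale up to the
errors $(\sup_{[r,s]}Y-\Z_s)^+$. We do not try to estimate the sum of these errors. We
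\emph{stop at the first one that is not zero}. Then at most one error is incurred, and it is small.
Moreover, $\Z$ is close to $Y$ at the moment of stopping (Proposition \ref{prop:grid}).

This stopping rule serves twice. Started at a time $\sigma$, it earns at least
$\EE_\PP[\Z_\sigma]$, up to a small error. So $\EE_\PP[\Z_\sigma]\le\sup_\tau\EE_\PP[Y_\tau]$, and
the infimum over $\PP$ gives the supermartingale property. The rule is explicit, so there is
nothing to select. Started at time $0$, it cannot stop before $\tau^*$ in the limit of vanishing
mesh, and this gives the submartingale property. All limits are taken under one fixed probability.

Our assumptions are those of \cite{BY} with two omissions. The augmented filtrations need not be
right-continuous, and unbounded rewards need not satisfy the growth condition of
\cite[Theorem 5.1]{BY}; see Remarks \ref{rem:assum} and \ref{rem:growth}.

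\medskip
\noindent{\bf Relevant Literature.}
The martingale method for optimal stopping goes back to Snell \cite{Snell}. Karatzas and Zamfirescu
\cite{KZ} developed it for games in which the opponent controls the drift. The pathwise framework
used here is that of Ekren, Touzi and Zhang \cite{ETZ}, who treat the cooperative problem
$\sup_\tau\sup_\PP$.

Nutz and Zhang \cite{NZ} obtained \eqref{eq:value} independently of \cite{BY}, for bounded rewards
and for classes that are stable under pasting with measurable kernels. They use the tower property
of \cite{NvH}, which rests on measurable selection. They solve the games in which stopping is
restricted to a grid, and then pass to the limit in the values and the contact times of these
games. They also construct saddle points, which we do not discuss. In their later work on Dynkin
games with continuous payoffs \cite{BY2}, Bayraktar and Yao combine this discretization with weak
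pasting, and no longer assume right-continuous filtrations. That proof still needs both halves of
the dynamic programming principle, the dense family of stopping times, a sequence of auxiliary
value processes and a triple limit. Recently Perninge \cite{P1,P2} proved the optimality of the
first contact time for possibly degenerate controlled SDEs, by control randomization and backward
SDEs with constrained jumps.

Several of our ingredients come from these works, although we prove all of them here. Inequality
\eqref{eq:intro} is a weakening of the easier half of \cite[Proposition 4.1]{BY}, and the pasting
over small balls that proves it is the one used there and in \cite{ETZ}. The continuity estimate in
Proposition \ref{prop:cont} follows \cite{ETZ} and \cite[Proposition 4.2]{BY}. Stopping rules on a
grid are central to \cite{NZ}, and the comparison with a player who foresees the path is familiar
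from prophet inequalities \cite{KS}. What is new, to our knowledge, is Proposition \ref{prop:grid}
and the observation that it yields both parts of the theorem.

Section \ref{sec:notation} fixes notation and Section \ref{sec:pasting} lists the standing
assumptions. Section \ref{sec:dpp} states the three propositions on which the proof rests, and
Section \ref{sec:main} states the theorem. Their proofs are in Section \ref{sec:proofs}.

\section{Notation and Preliminaries}\label{sec:notation}

Fix $d\in\mathbb N$ and $T\in(0,\infty)$. For $t\in[0,T]$ let $\Omega^t$ be the space of continuous
paths $\omega:[t,T]\to\mathbb R^d$ with $\omega(t)=0$, under the uniform norm. It carries the
canonical process $B^t$ and its raw filtration $(\cF^t_s)_{s\in[t,T]}$. A Borel function on
$\Omega^t$ is $\cF^t_s$-measurable exactly when it depends only on $\omega|_{[t,s]}$. We write
$\cT^t$ for the $[t,T]$-valued stopping times of this filtration and $\cT^t_s$ for those that are at
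least $s$. The superscript $t=0$ is omitted. For paths and processes on $\Omega^t$ put
\[
 \|\omega\|_{t,s}:=\sup_{r\in[t,s]}|\omega(r)|,\qquad
 O^s_\delta(\omega):=\{\omega'\in\Omega^t:\|\omega'-\omega\|_{t,s}<\delta\},\qquad
 X_*:=\sup_{r\in[t,T]}|X_r|.
\]
A \emph{modulus} is a nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ with
$\rho(0)=\rho(0+)=0$.

\subsection{Concatenation and Shifts}

Let $t\le s$, $\omega\in\Omega^t$ and $\tom\in\Omega^s$. The path $\omega\otimes_s\tom\in\Omega^t$
equals $\omega$ on $[t,s]$ and $\omega(s)+\tom$ on $[s,T]$. This operation is associative. A random
variable $\xi$ and a process $X$ on $\Omega^t$ have the shifts
$\xi^{s,\omega}(\tom):=\xi(\omega\otimes_s\tom)$ and $X^{s,\omega}_r:=(X_r)^{s,\omega}$, $r\ge s$.
The map $\tom\mapsto\omega\otimes_s\tom$ is $\cF^s_r/\cF^t_r$-measurable for $r\ge s$, as one checks
on coordinates. Hence shifts of adapted processes are adapted.

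\subsection{Regular Conditional Probability Distributions}

A probability $\PP$ on $\Omega^t$ has a regular conditional distribution given $\cF^t_s$ whose value
at $\omega$ is carried by $\omega\otimes_s\Omega^s$ \cite[Theorem 1.3.4]{SV}. We regard this value
as a probability $\PP^{s,\omega}$ on $\Omega^s$. Thus, for each Borel $\xi$ with
$\EE_\PP[\xi^-]<\infty$,
\begin{equation}\label{eq:rcpd}
 \EE_{\PP^{s,\omega}}[\xi^{s,\omega}]=\EE_\PP[\xi\,|\,\cF^t_s](\omega)
 \quad\text{for $\PP$-a.e. }\omega\in\Omega^t.
\end{equation}
Beyond this we use only basic facts about uniform integrability and optional sampling for
submartingales with a finite time set.

\section{Weak Stability under Pasting}\label{sec:pasting}

\noindent{\bf Assumption on the reward.}

\smallskip
\noindent{\bf (Y)} $Y$ is a real-valued adapted process on $\Omega$ with right-continuous paths.
There is a modulus $\rho_0$ such that, for $t_1\le t_2$ and $\omega_1,\omega_2\in\Omega$,
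\begin{equation}\label{eq:Y}
 Y_{t_1}(\omega_1)-Y_{t_2}(\omega_2)\le
 \rho_0\big(t_2-t_1+\|\omega_1(\cdot\wedge t_1)-\omega_2(\cdot\wedge t_2)\|_{0,T}\big).
\end{equation}

For $r<s$ define
\[
 M_{r,s}:=\sup_{u\in[r,s]}Y_u,\qquad
 d_{r,s}(\omega):=s-r+\sup_{u,v\in[r,s]}|\omega(u)-\omega(v)|.
\]
By right-continuity $M_{r,s}$ is $\cF_s$-measurable, and \eqref{eq:Y} with $\omega_1=\omega_2$ gives
\begin{equation}\label{eq:M}
 Y_s\le M_{r,s}\le Y_s+\rho_0(d_{r,s}).
\end{equation}
Together with right-continuity, this shows that every path of $Y$ is upper semicontinuous.

Let $\mathfrak Q_t$ be the set of probabilities $\PP$ on $\Omega^t$ with
$\EE_\PP[Y^{t,\mathbf 0}_*]<\infty$, where $\mathbf 0$ is the zero path. Taking $t_1=t_2$ in
\eqref{eq:Y} gives $|Y^{t,\omega_1}_r-Y^{t,\omega_2}_r|\le\rho_0(\|\omega_1-\omega_2\|_{0,t})$ for
$r\ge t$. So for $\PP\in\mathfrak Q_t$ every $Y^{t,\omega}_*$ is $\PP$-integrable, and
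\[
 V_t(\omega,\PP):=\sup_{\tau\in\cT^t}\EE_\PP\big[Y^{t,\omega}_\tau\big]
\]
is finite and satisfies
\begin{equation}\label{eq:V}
 |V_t(\omega_1,\PP)-V_t(\omega_2,\PP)|\le\rho_0(\|\omega_1-\omega_2\|_{0,t}).
\end{equation}

\noindent{\bf Assumptions on the probabilities.}

\smallskip
\noindent{\bf (P0)} For each $(t,\omega)\in[0,T]\times\Omega$ we are given a nonempty set
$\cP(t,\omega)\subset\mathfrak Q_t$ that depends only on $t$ and $\omega|_{[0,t]}$. We write
$\cP:=\cP(0,\mathbf 0)$.

\smallskip
There is a modulus $\widehat\rho_0$ such that the next two conditions hold whenever
$0\le t<s\le T$, $\omega\in\Omega$ and $\PP\in\cP(t,\omega)$.

\smallskip
\noindent{\bf (P1)} $\PP$ extends to a probability $\PP'$ on a $\sigma$-field
$\cF'\supset\cF^t_T$, and $\PP^{s,\tom}\in\cP(s,\omega\otimes_t\tom)$ for all $\tom$ in a set
$\Omega'\in\cF'$ with $\PP'(\Omega')=1$.

\smallskip
\noindent{\bf (P2)} Let $\delta>0$ be rational and let $A_0,\dots,A_\lambda\in\cF^t_s$ partition
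$\Omega^t$. For $1\le j\le\lambda$ suppose that $A_j\subset O^s_\delta(\tom_j)$ and
$\PP_j\in\cP(s,\omega\otimes_t\tom_j)$, where $\tom_j\in\Omega^t$. Then some
$\widehat\PP\in\cP(t,\omega)$ has the following properties.
\begin{itemize}
\item[(i)] $\widehat\PP(A\cap A_0)=\PP(A\cap A_0)$ for $A\in\cF^t_T$.
\item[(ii)] For $1\le j\le\lambda$, $A\in\cF^t_s$ and $\tau\in\cT^t_s$, we have
$\widehat\PP(A\cap A_j)=\PP(A\cap A_j)$ and
\begin{equation}\label{eq:paste}
 \EE_{\widehat\PP}\big[\ind_{A\cap A_j}Y^{t,\omega}_\tau\big]\le
 \int_{A\cap A_j}\big(V_s(\omega\otimes_t\tom,\PP_j)+\widehat\rho_0(\delta)\big)\,\PP(d\tom).
\end{equation}
\end{itemize}

\begin{rem}\label{rem:assum}
(1) In \cite{BY} the members of $\cP(t,\omega)$ must in addition have right-continuous augmented
filtrations. The balls in (P2) are allowed there to have radii $\delta_j\le\delta$, which gives the
same condition.

(2) The reward is taken to be c\`adl\`ag in the introduction of \cite{BY}. We list right-continuity
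explicitly because, in spite of \cite[Remark 3.1]{BY}, it does not follow from \eqref{eq:Y}. Nor can
it be omitted: $Y_t=\ind_{\{t>T/2\}}$ satisfies \eqref{eq:Y} and gives the game the value $1$, while
$\tau^*=T/2$ and $Y_{\tau^*}=0$.
\end{rem}

\section{A One-Sided Dynamic Programming Principle}\label{sec:dpp}

From now on (Y), (P0), (P1) and (P2) are in force. The upper Snell envelope is
\[
 \Z_t(\omega):=\inf_{\PP\in\cP(t,\omega)}V_t(\omega,\PP),\qquad (t,\omega)\in[0,T]\times\Omega.
\]
Since immediate stopping is allowed, $Y\le\Z<\infty$, and clearly $\Z_T=Y_T$. We also impose
Assumptions 4.1 and 4.2 of \cite{BY}. The first implies that $\Z$ is adapted. The second is used
only to show that its paths are continuous.

\begin{assum}\label{as:1}
For some modulus $\rho_1\ge\rho_0$ and all $t\in[0,T]$, $\omega_1,\omega_2\in\Omega$,
\[
 |\Z_t(\omega_1)-\Z_t(\omega_2)|\le\rho_1(\|\omega_1-\omega_2\|_{0,t}).
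\]
\end{assum}

\begin{assum}\label{as:2}
To each $\alpha>0$ corresponds a modulus $\rho_\alpha$ such that
\[
 \EE_\PP\big[\rho_1\big(\delta+2\|B^t\|_{t,(t+\delta)\wedge T}\big)\big]\le\rho_\alpha(\delta)
\]
whenever $t<T$, $\|\omega\|_{0,t}<\alpha$, $\PP\in\cP(t,\omega)$ and $0<\delta\le T$.
\end{assum}

In the three propositions below, $(t,\omega)\in[0,T)\times\Omega$ and $\PP\in\cP(t,\omega)$ are
arbitrary, and we abbreviate
\[
 \cY:=Y^{t,\omega},\qquad \cZ:=\Z^{t,\omega},\qquad
 \cM_{r,s}:=(M_{r,s})^{t,\omega}=\sup_{u\in[r,s]}\cY_u .
\]
Note that $\cZ_t$ is the constant $\Z_t(\omega)$. A stopping time is called \emph{simple} if it takes
finitely many values.

The first proposition is the only place where (P1) and (P2) are used.

\begin{prop}\label{prop:one}
For $t\le r<s\le T$,
\begin{equation}\label{eq:one}
 \cZ_r\le\EE_\PP\big[\cZ_s\vee\cM_{r,s}\,\big|\,\cF^t_r\big]\quad\PP\text{-a.s.}
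\end{equation}
The family $\{\cZ_\sigma:\sigma\in\cT^t\text{ simple}\}$ is uniformly integrable under $\PP$.
\end{prop}

For a grid $\pi=\{t=t_0<\dots<t_m=T\}$ let $\cT^t(\pi)$ be the set of $\pi$-valued stopping times,
and put
\[
 \Delta_\pi:=\max_{1\le i\le m}\big(\cM_{t_{i-1},t_i}-\cY_{t_i}\big).
\]
We have $0\le\Delta_\pi\le2\cY_*$. By \eqref{eq:M}, the uniform continuity of each path and
dominated convergence,
\begin{equation}\label{eq:Delta}
 \Delta_\pi\to0\ \text{ pointwise and in $L^1(\PP)$ as the mesh of $\pi$ tends to $0$.}
\end{equation}
The next statement is the heart of the proof.

\begin{prop}\label{prop:grid}
For each $\sigma\in\cT^t(\pi)$ there is $\theta\in\cT^t(\pi)$ with $\theta\ge\sigma$ such that
\begin{align}
 \cZ_\theta&\le\cY_\theta+\Delta_\pi &&\text{on }\Omega^t,\label{eq:contact}\\
 \EE_\PP[\cZ_\sigma]&\le\EE_\PP[\cZ_{\theta\wedge\nu}+\Delta_\pi]
 &&\text{for all }\nu\in\cT^t(\pi)\text{ with }\nu\ge\sigma.\label{eq:almost}
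\end{align}
\end{prop}

Its first application takes the place of the difficult half of the dynamic programming principle.

\begin{prop}\label{prop:cont}
For every simple $\sigma\in\cT^t$,
\begin{equation}\label{eq:simple}
 \EE_\PP[\cZ_\sigma]\le V_t(\omega,\PP).
\end{equation}
Moreover, every path of $\Z$ is continuous.
\end{prop}

\section{Robust Optimal Stopping}\label{sec:main}

Let $\mathscr L_t$ consist of the random variables $\xi$ on $\Omega$ such that
$\xi^{t,\omega}\in L^1(\cF^t_T,\PP)$ for all $\omega\in\Omega$ and $\PP\in\cP(t,\omega)$. The
worst-case expectation of $\xi\in\mathscr L_t$ and the first contact time are
\[
 \lowE_t[\xi](\omega):=\inf_{\PP\in\cP(t,\omega)}\EE_\PP[\xi^{t,\omega}],\qquad
 \tau^*:=\inf\{t\in[0,T]:\Z_t=Y_t\}.
\]

\begin{thm}\label{thm:main}
Assume {\rm(Y), (P0), (P1), (P2)} and Assumptions \ref{as:1} and \ref{as:2}. Then $\tau^*\in\cT$.
For all $\gamma\in\cT$ and $(t,\omega)\in[0,T]\times\Omega$ we have $\Z_\gamma\in\mathscr L_t$,
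\begin{equation}\label{eq:main}
 \Z_{\gamma\wedge t}(\omega)\ge\lowE_t\big[\Z_\gamma\big](\omega)
 \qquad\text{and}\qquad
 \Z_{\tau^*\wedge\gamma\wedge t}(\omega)=\lowE_t\big[\Z_{\tau^*\wedge\gamma}\big](\omega).
\end{equation}
Furthermore, \eqref{eq:value} holds.
\end{thm}

The dynamic programming principle is now a consequence of the proof rather than a tool for it. In
\cite[Propositions 4.1 and 4.3]{BY} it is shown for deterministic $\nu$, and as an inequality for
random $\nu$.

\begin{cor}\label{cor:dpp}
For $(t,\omega)\in[0,T]\times\Omega$ and $\nu\in\cT^t$,
\[
 \Z_t(\omega)=\inf_{\PP\in\cP(t,\omega)}\,\sup_{\tau\in\cT^t}
 \EE_\PP\big[\ind_{\{\tau<\nu\}}Y^{t,\omega}_\tau+\ind_{\{\tau\ge\nu\}}\Z^{t,\omega}_\nu\big],
\]
and the infimum and the supremum may be interchanged.
\end{cor}

\begin{rem}\label{rem:growth}
When $Y$ is unbounded above, \cite[Theorem 5.1]{BY} also requires a constant $L$ with
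\[
 Y_{t_2}(\omega)-Y_{t_1}(\omega)\le L+\sup_{r\le t_1}|Y_r(\omega)|
 +\rho_1\Big(\sup_{r\in[t_1,t_2]}|\omega(r)-\omega(t_1)|\Big),\qquad t_1\le t_2,\ \omega\in\Omega.
\]
This excludes natural rewards. The claim $Y_t(\omega)=|\omega(t)|\ind_{\{t\ge T/2\}}$, which vests
at time $T/2$, satisfies (Y) with $\rho_0(x)=x$. It violates the condition for $t_1=T/4$ and
$t_2=T/2$, along paths that are constant and large on $[T/4,T]$.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Section \ref{sec:dpp}}

\begin{proof}[\bf Proof of Proposition \ref{prop:one}]
Put $\xi:=\cZ_s\vee\cM_{r,s}$. Since $\xi\ge-\cY_*$, its expectations under $\PP$ are well defined,
possibly as $+\infty$.

\smallskip
\noindent{\bf 1)} \emph{The case $r=t$.}
Take a rational $\delta>0$ and a dense sequence $(\tom_j)_{j\ge1}$ in $\Omega^t$. The sets
$A_j:=O^s_\delta(\tom_j)\setminus\bigcup_{i<j}O^s_\delta(\tom_i)$, $j\ge1$, belong to $\cF^t_s$ and
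partition $\Omega^t$. Choose $\PP_j\in\cP(s,\omega\otimes_t\tom_j)$ with
$V_s(\omega\otimes_t\tom_j,\PP_j)\le\cZ_s(\tom_j)+\delta$, and set
$\varepsilon:=\delta+\rho_0(\delta)+\rho_1(\delta)+\widehat\rho_0(\delta)$. By \eqref{eq:V} and
Assumption \ref{as:1},
\begin{equation}\label{eq:local}
 V_s(\omega\otimes_t\tom,\PP_j)+\widehat\rho_0(\delta)\le\cZ_s(\tom)+\varepsilon
 \le\xi(\tom)+\varepsilon,\qquad\tom\in A_j.
\end{equation}
Given $\lambda\in\mathbb N$, put $A_0:=\bigcup_{j>\lambda}A_j$ and let
$\widehat\PP\in\cP(t,\omega)$ be given by (P2). For $\tau\in\cT^t$ and $1\le j\le\lambda$,
\begin{align*}
 \EE_{\widehat\PP}[\ind_{A_0}\cY_\tau]
   &\le\EE_\PP[\ind_{A_0}\cY_*]\le\EE_\PP[\ind_{A_0}(\xi+2\cY_*)],\\
 \EE_{\widehat\PP}[\ind_{A_j\cap\{\tau<s\}}\cY_\tau]
   &=\EE_\PP[\ind_{A_j\cap\{\tau<s\}}\cY_\tau]\le\EE_\PP[\ind_{A_j\cap\{\tau<s\}}\xi],\\
 \EE_{\widehat\PP}[\ind_{A_j\cap\{\tau\ge s\}}\cY_\tau]
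   &\le\EE_\PP[\ind_{A_j\cap\{\tau\ge s\}}(\xi+\varepsilon)].
\end{align*}
The first line uses (P2)(i). The second uses (P2)(ii), since $\ind_{\{\tau<s\}}\cY_\tau$ is
$\cF^t_s$-measurable, and the bound $\cY_\tau\le\cM_{t,s}$ on $\{\tau<s\}$. The third is
\eqref{eq:paste} for the set $\{\tau\ge s\}$ and the stopping time $\tau\vee s$, followed by
\eqref{eq:local}. Adding up and taking the supremum over $\tau$, we get
\[
 \Z_t(\omega)\le V_t(\omega,\widehat\PP)\le\EE_\PP[\xi]+2\EE_\PP[\ind_{A_0}\cY_*]+\varepsilon.
\]
Let $\lambda\to\infty$, so that $A_0\downarrow\emptyset$, and then $\delta\to0$. This gives
$\Z_t(\omega)\le\EE_\PP[\xi]$, which is \eqref{eq:one} because $\cF^t_t$ is trivial.

\smallskip
\noindent{\bf 2)} \emph{The case $r>t$.}
Take $\PP'$ and $\Omega'$ from (P1) at time $r$. For $\tom\in\Omega'$, part 1) applies to
$(r,\omega\otimes_t\tom)$ and $\PP^{r,\tom}$, and gives
$\cZ_r(\tom)\le\EE_{\PP^{r,\tom}}[\xi^{r,\tom}]$. By \eqref{eq:rcpd}, the set where \eqref{eq:one}
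fails is therefore $\PP'$-null. It belongs to $\cF^t_T$, so it is $\PP$-null.

\smallskip
\noindent{\bf 3)} \emph{Uniform integrability.}
As $\cZ_T=\cY_T$, taking $s=T$ in \eqref{eq:one} gives
$\cY_r\le\cZ_r\le\EE_\PP[\cY_*|\cF^t_r]$ a.s.\ for $r<T$. The same is obvious for $r=T$. Hence
$|\cZ_\sigma|\le\EE_\PP[\cY_*|\cF^t_\sigma]$ a.s.\ for simple $\sigma$, and the conditional
expectations of the integrable variable $\cY_*$ are uniformly integrable.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:grid}]
For $1\le i\le m$ put $D_i:=(\cM_{t_{i-1},t_i}-\cZ_{t_i})^+$. This variable is
$\cF^t_{t_i}$-measurable, and $0\le D_i\le\Delta_\pi$ because $\cZ\ge\cY$. Since
$\cZ_{t_i}+D_i=\cZ_{t_i}\vee\cM_{t_{i-1},t_i}$, Proposition \ref{prop:one} says that
\[
 \cZ_{t_k}+\sum_{1\le i\le k}D_i,\qquad k=0,\dots,m,
\]
is a $\PP$-submartingale. Define
\[
 \theta:=\min\{t_i:\ t_i>\sigma,\ D_i>0\},
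\]
with $\theta:=T$ if there is no such $t_i$. Then $\theta\in\cT^t(\pi)$ and $\theta\ge\sigma$. If
$\theta=T$, then $\cZ_\theta=\cY_\theta$. If $\theta=t_i<T$, then $D_i>0$, so
$\cZ_{t_i}<\cM_{t_{i-1},t_i}\le\cY_{t_i}+\Delta_\pi$. This proves \eqref{eq:contact}. Optional
sampling at $\sigma\le\theta\wedge\nu$ gives
\[
 \EE_\PP[\cZ_\sigma]\le
 \EE_\PP\Big[\cZ_{\theta\wedge\nu}+\sum_{i:\ \sigma<t_i\le\theta\wedge\nu}D_i\Big].
\]
By the definition of $\theta$, at most one term of the sum is nonzero. This proves
\eqref{eq:almost}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:cont}]
{\bf 1)} \emph{The inequality.}
Let $\pi$ be a grid that contains the values of $\sigma$. Proposition \ref{prop:grid} with $\nu=T$
gives
\[
 \EE_\PP[\cZ_\sigma]\le\EE_\PP[\cY_\theta+2\Delta_\pi]\le V_t(\omega,\PP)+2\EE_\PP[\Delta_\pi].
\]
Refining $\pi$ and using \eqref{eq:Delta}, we obtain \eqref{eq:simple}.

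\smallskip
\noindent{\bf 2)} \emph{Continuity.}
Fix $\omega\in\Omega$ and $\alpha>\|\omega\|_{0,T}$. Let $t<s$ be such that
$\delta:=d_{t,s}(\omega)\le T$, and put $\eta:=\rho_1(\delta+2\|B^t\|_{t,s})$. For $\tom\in\Omega^t$,
both $\|\omega\otimes_t\tom-\omega\|_{0,s}$ and $d_{t,s}(\omega\otimes_t\tom)$ are at most
$\delta+2\|\tom\|_{t,s}$. So Assumption \ref{as:1} and \eqref{eq:M} give
\[
 |\cZ_s-\Z_s(\omega)|\le\eta,\qquad \cM_{t,s}\le\cY_s+\eta\le\cZ_s+\eta.
\]
Let $\PP\in\cP(t,\omega)$. As $s\le t+\delta$, Assumption \ref{as:2} gives
$\EE_\PP[\eta]\le\rho_\alpha(\delta)$. From \eqref{eq:one} with $r=t$, and from \eqref{eq:simple}
with $\sigma=s$, we deduce
\[
 \Z_t(\omega)\le\EE_\PP[\cZ_s+\eta]\le\Z_s(\omega)+2\rho_\alpha(\delta),\qquad
 \Z_s(\omega)-\rho_\alpha(\delta)\le\EE_\PP[\cZ_s]\le V_t(\omega,\PP).
\]
Taking the infimum over $\PP$ in the second chain yields
$|\Z_t(\omega)-\Z_s(\omega)|\le2\rho_\alpha(d_{t,s}(\omega))$. The right-hand side tends to $0$ with
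$s-t$.
\end{proof}

\subsection{Proofs of the results in Section \ref{sec:main}}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
In parts 1)--3) we fix $(t,\omega)\in[0,T)\times\Omega$ and $\PP\in\cP(t,\omega)$. Let $\pi_n$ be
the grid that divides $[t,T]$ into $n$ equal intervals. By the continuity and the uniform
integrability in Propositions \ref{prop:cont} and \ref{prop:one},
\begin{equation}\label{eq:L1}
 \text{if simple $\sigma_n\in\cT^t$ converge pointwise to $\nu$, then }
 \cZ_{\sigma_n}\to\cZ_\nu\text{ in }L^1(\PP).
\end{equation}

\noindent{\bf 1)} \emph{The time $\zeta:=\inf\{r\in[t,T]:\cZ_r=\cY_r\}$ belongs to $\cT^t$, and
$\cZ_\zeta=\cY_\zeta$.}
Each path of $G:=\cZ-\cY$ is nonnegative, lower semicontinuous and right-continuous, and it
vanishes at $T$. So its zero set is closed and nonempty, whence $G_\zeta=0$. Each path also attains
its minimum on $[t,s]$, so
\[
 \{\zeta\le s\}=\Big\{\min_{r\in[t,s]}G_r=0\Big\}
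 =\Big\{\inf_{r\in([t,s]\cap\mathbb Q)\cup\{s\}}G_r=0\Big\}\in\cF^t_s,\qquad s\in[t,T].
\]
For $t=0$ this says that $\tau^*\in\cT$ and $\Z_{\tau^*}=Y_{\tau^*}$.

\smallskip
\noindent{\bf 2)} \emph{For every $\nu\in\cT^t$, the variable $\cZ_\nu$ is $\PP$-integrable and}
\begin{equation}\label{eq:super}
 \EE_\PP[\cZ_\nu]\le V_t(\omega,\PP).
\end{equation}
Indeed, $\nu_n:=\min\{r\in\pi_n:r\ge\nu\}$ belongs to $\cT^t(\pi_n)$ and tends to $\nu$. Apply
\eqref{eq:simple} to $\nu_n$ and use \eqref{eq:L1}.

\smallskip
\noindent{\bf 3)} \emph{For every $\nu\in\cT^t$ with $\nu\le\zeta$,}
\begin{equation}\label{eq:sub}
 \Z_t(\omega)\le\EE_\PP[\cZ_\nu].
\end{equation}
Let $\theta_n$ be given by Proposition \ref{prop:grid} for $\pi_n$ and $\sigma=t$, and let $\nu_n$ be
as in part 2). By \eqref{eq:almost},
\[
 \Z_t(\omega)\le\EE_\PP[\cZ_{\theta_n\wedge\nu_n}]+\EE_\PP[\Delta_{\pi_n}].
\]
In view of \eqref{eq:Delta} and \eqref{eq:L1}, it suffices to show that
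$\theta_n\wedge\nu_n\to\nu$ pointwise. Fix a path, and suppose that $\theta_n\to r$ along a
subsequence. Since $\cZ$ is continuous and $\cY$ is upper semicontinuous, \eqref{eq:contact} and
\eqref{eq:Delta} give, along that subsequence,
\[
 \cZ_r=\lim\cZ_{\theta_n}\le\limsup\,(\cY_{\theta_n}+\Delta_{\pi_n})\le\cY_r .
\]
Hence $r\ge\zeta\ge\nu$. Thus $\liminf_n\theta_n\ge\nu$, and since $\nu_n\to\nu$ we get
$\theta_n\wedge\nu_n\to\nu$.

\smallskip
\noindent{\bf 4)} \emph{Conclusion.}
Let $\gamma\in\cT$ and $(t,\omega)\in[0,T]\times\Omega$. We show that $(\Z_\gamma)^{t,\omega}$ is
integrable under each $\PP\in\cP(t,\omega)$, and that the inequality in \eqref{eq:main} holds, with
equality if $\gamma\le\tau^*$. Applying this to $\tau^*\wedge\gamma$ gives the identity in
\eqref{eq:main}.

Suppose that $u:=\gamma(\omega)\le t$. Since $\{\gamma=u\}$ and $\Z_u$ are $\cF_t$-measurable,
$(\Z_\gamma)^{t,\omega}$ is the constant $\Z_u(\omega)=\Z_{\gamma\wedge t}(\omega)$, and there is
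nothing to prove.

Suppose that $\gamma(\omega)>t$. Since $\{\gamma>t\}\in\cF_t$, the shift $\nu:=\gamma^{t,\omega}$
exceeds $t$ everywhere. So $\nu\in\cT^t$, and $(\Z_\gamma)^{t,\omega}=\cZ_\nu$ is integrable by part
2). The infimum over $\PP$ in \eqref{eq:super} gives
\[
 \lowE_t[\Z_\gamma](\omega)\le\Z_t(\omega)=\Z_{\gamma\wedge t}(\omega).
\]
If $\gamma\le\tau^*$, then $\cZ>\cY$ on $[t,\nu)$. So $\nu\le\zeta$, and the infimum over $\PP$ in
\eqref{eq:sub} gives the reverse inequality.

Finally, the identity in \eqref{eq:main} with $t=0$ and $\gamma=T$, together with
$\Z_{\tau^*}=Y_{\tau^*}$, gives
\[
 \Z_0=\inf_{\PP\in\cP}\EE_\PP[Y_{\tau^*}]
 \le\sup_{\tau\in\cT}\,\inf_{\PP\in\cP}\EE_\PP[Y_\tau]
 \le\inf_{\PP\in\cP}\,\sup_{\tau\in\cT}\EE_\PP[Y_\tau]=\Z_0 .
\]
This is \eqref{eq:value}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:dpp}]
The case $t=T$ is trivial, so let $t<T$. The payoff
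$R(\tau):=\ind_{\{\tau<\nu\}}\cY_\tau+\ind_{\{\tau\ge\nu\}}\cZ_\nu$ satisfies
$R(\tau)\le\cZ_{\tau\wedge\nu}$, with equality for $\tau=\zeta$. Applying \eqref{eq:sub} to
$\zeta\wedge\nu$ and \eqref{eq:super} to $\tau\wedge\nu$, we get
\[
 \Z_t(\omega)\le\inf_\PP\EE_\PP[R(\zeta)]\le\sup_\tau\inf_\PP\EE_\PP[R(\tau)]
 \le\inf_\PP\sup_\tau\EE_\PP[R(\tau)]\le\inf_\PP V_t(\omega,\PP)=\Z_t(\omega),
\]
where $\PP$ runs over $\cP(t,\omega)$ and $\tau$ over $\cT^t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} E.~Bayraktar and S.~Yao, \emph{On the robust optimal stopping problem}, SIAM J.
Control Optim., 52 (2014), pp.~3135--3175. Statements are numbered as in arXiv:1301.0091.

\bibitem{BY2} E.~Bayraktar and S.~Yao, \emph{On the robust Dynkin game}, Ann. Appl. Probab., 27
(2017), pp.~1702--1755.

\bibitem{ETZ} I.~Ekren, N.~Touzi and J.~Zhang, \emph{Optimal stopping under nonlinear expectation},
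Stochastic Process. Appl., 124 (2014), pp.~3277--3311.

\bibitem{KZ} I.~Karatzas and I.-M.~Zamfirescu, \emph{Martingale approach to stochastic differential
games of control and stopping}, Ann. Probab., 36 (2008), pp.~1495--1527.

\bibitem{KS} U.~Krengel and L.~Sucheston, \emph{Semiamarts and finite values}, Bull. Amer. Math.
Soc., 83 (1977), pp.~745--747.

\bibitem{NvH} M.~Nutz and R.~van Handel, \emph{Constructing sublinear expectations on path space},
Stochastic Process. Appl., 123 (2013), pp.~3100--3121.

\bibitem{NZ} M.~Nutz and J.~Zhang, \emph{Optimal stopping under adverse nonlinear expectation and
related games}, Ann. Appl. Probab., 25 (2015), pp.~2503--2534.

\bibitem{P1} M.~Perninge, \emph{A nonlinear Snell envelope representation for path-dependent
controller-stopper games}, arXiv:2606.10494, 2026.

\bibitem{P2} M.~Perninge, \emph{Feedback stopping rules in path-dependent controller-stopper
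games}, arXiv:2607.22882, 2026.

\bibitem{Snell} J.~L.~Snell, \emph{Applications of martingale system theorems}, Trans. Amer. Math.
Soc., 73 (1952), pp.~293--312.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan, \emph{Multidimensional Diffusion Processes},
Springer, Berlin, 1979.

\end{thebibliography}

\end{document}
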